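\documentclass[oneside]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\nic}{\mathfrak{B}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\kk}{\Bbbk}
\newcommand{\mbq}{\mathbf{q}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\ydg}[1]{{}_{#1}^{#1}\mathcal{YD}}
\newcommand{\vx}[1]{\overset{#1}{\circ}}
\newcommand{\ed}[1]{\overset{#1}{\rule[.5ex]{2.4em}{.4pt}}}

\begin{document}

\title{On finitely presented Nichols algebras over finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Nichols algebra over a nilpotent group of odd order, or over a finite abelian group of order not divisible by $6$, is finitely presented if and only if it is finite dimensional up to a quantum affine space. For the other finite abelian groups we reduce the same statement to three explicit Dynkin diagrams.
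\end{abstract}

\maketitle

\section{Introduction}

Nichols algebras include the positive parts of quantum groups, and they are the starting point of the classification of pointed Hopf algebras \cite{AS2}. The Nichols algebra $\nic(V)$ is the quotient of the tensor algebra of $V$ by an ideal which is easy to define and hard to compute. Andruskiewitsch asked when this ideal is finitely generated \cite{And1}. We study this question for Yetter-Drinfeld modules over finite groups.

Earlier work follows two lines. The first one assumes that $\nic(V)$ is small. For braidings of diagonal type, finite root systems were classified in \cite{Hec3}, and Angiono gave a finite presentation for each of them \cite{Ang1}. Finiteness of the root system is equivalent to finiteness of the Gelfand-Kirillov dimension \cite{AGI}, and Andruskiewitsch, Heckenberger and Vendramin recently proved that it is also equivalent to $\nic(V)$ being Noetherian \cite[\S 5.1]{AHV}. The second line looks for relations by factorizing the quantum symmetrizer \cite{DKKT,Fan}. For diagonal type, it decides whether there is any relation at all and counts the relations of lowest degree \cite{HZ}. Neither line gives a necessary condition for finite presentation, which in general is much weaker than being Noetherian. For instance, $U_q^+(\mathfrak g)$ with $q$ generic is finitely presented for every symmetrizable Kac-Moody algebra $\mathfrak g$ \cite{Lus}. Our main result shows that finite groups behave differently.

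\begin{thm*}
Let $G$ be a nilpotent group of odd order, or a finite abelian group whose order is not divisible by $6$. For a finite dimensional Yetter-Drinfeld module $V$ over $G$, in characteristic $0$, the following are equivalent:
\begin{enumerate}
\item $\nic(V)$ is finitely presented;
\item $\nic(V)$ is Noetherian;
\item $\nic(V)$ has finite Gelfand-Kirillov dimension;
\item $V$ is of diagonal type, and each connected component of its Dynkin diagram either has a finite dimensional Nichols algebra or is a single vertex with label $1$.
\end{enumerate}
\end{thm*}

Thus the finitely presented Nichols algebras over these groups can be read off from the tables in \cite{Hec3}. For abelian groups of order divisible by $6$ our answer is not complete. By Theorem~\ref{th:diag}, the equivalence still holds unless some reflection of $V$ contains one of the diagrams
\begin{equation}\label{eq:exc}
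\vx{\omega}\ed{-\omega}\vx{\omega},\qquad
\vx{\omega}\ed{-1}\vx{\omega},\qquad
\vx{\omega}\ed{-\omega}\vx{-1}\ed{-\omega^2}\vx{\omega^2},
\end{equation}
where $\omega$ is a primitive cube root of unity. We do not know whether these three Nichols algebras are finitely presented. If none of them is, the theorem holds for all finite abelian groups.

The method comes from the paper of Freyre, Gra\~na and Vendramin on $\mathbf{SL}(2,\mathbb F_q)$ and $\mathbf{GL}(2,\mathbb F_q)$ \cite{FGV}, see also \cite{AZ}. They prove that a Nichols algebra is infinite dimensional by finding a subspace of diagonal type whose diagram is too symmetric to be in Heckenberger's tables. Such subspaces give not only subalgebras but retracts, so they also test finite presentation (Lemma~\ref{lem:retract}). In Section~\ref{se:ab} we show that the same tables govern this test. In Section~\ref{se:nonab} we apply it to non-abelian groups. Besides the theorem above, we obtain that no non-trivial unipotent class of $\mathbf{GL}(n,\mathbb F_q)$, with $n\ge3$ and $q$ odd, supports a finitely presented Nichols algebra.

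\section{Preliminaries and conventions}

\subsection{Yetter-Drinfeld modules and relations}\label{ss:yd}
The field $\kk$ is algebraically closed of characteristic $0$. A Yetter-Drinfeld module over a group $G$ is a $G$-module $V=\oplus_{g}V_g$ such that $hV_g=V_{hgh^{-1}}$. Its support is $\{g\mid V_g\neq0\}$, and its braiding is $c(v\otimes w)=gw\otimes v$ for $v\in V_g$. We always assume $\dim V<\infty$. We have $\nic(V)=T(V)/\oplus_n\ker S_n$, where $S_n$ is the quantum symmetrizer.

For a graded algebra $A=T(W)/J$ with $J\subseteq T^{\ge2}(W)$ we write
\[
R(A)=\Tor_2^A(\kk,\kk)\simeq J/(WJ+JW).
\]
If $\dim W<\infty$, then $A$ is finitely presented iff $\dim R(A)<\infty$. We say that $A$ has a \emph{minimal relation of degree} $\gamma$ if $R(A)_\gamma\ne0$.

If $\sigma$ is a normalized $2$-cocycle on $G$, the twist $V^\sigma$ is the graded space $V$ with the action
\begin{equation}\label{eq:twist}
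h\cdot_\sigma v=\sigma(h,g)\,\sigma(hgh^{-1},h)^{-1}\,hv,\qquad v\in V_g.
\end{equation}
Then $\nic(V^\sigma)$ is $\nic(V)$ with the product twisted by $\sigma$ \cite{MO}. Hence the two algebras have the same Hilbert series and the same number of minimal relations in each degree.

\subsection{Notations}
Let $V$ be of diagonal type, $c(x_i\otimes x_j)=\mbq_{ij}x_j\otimes x_i$ for $1\le i,j\le\theta$. \emph{The $\mbq_{ij}$ will always be roots of unity.} These are exactly the braidings which come from finite abelian groups. The Dynkin diagram has vertices labelled by $\mbq_{ii}$, and an edge labelled by $\mbq_{ij}\mbq_{ji}$ whenever this number is not $1$. It determines $V$ up to a twist over $\ZZ^\theta$. The algebra $\nic(V)$ is the braided tensor product of the Nichols algebras of the connected components \cite[Lemma 4.2]{AS1}. A subdiagram consists of some vertices and all the edges between them.

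Let $\chi$ be the bicharacter of $\ZZ^\theta$ with matrix $(\mbq_{ij})$ in the standard basis $\Pi_0$. We put $Q(\nu)=\chi(\nu,\nu)$ and $\tilde\chi(\nu,\mu)=\chi(\nu,\mu)\chi(\mu,\nu)$, and we write $N_\nu$ for the order of $Q(\nu)$. For an ordered basis $\Pi=(\beta_1,\dots,\beta_\theta)$ of $\ZZ^\theta$, let $\nic_\Pi$ be the Nichols algebra with matrix $\chi(\beta_i,\beta_j)$. We realize it over $H=\kk\ZZ^\theta$, with generators $x_i$ of degree $\beta_i$.

If $Q(\beta_i)\ne1$, the \emph{reflection} of $\Pi$ at $\beta_i$ replaces $\beta_i$ by $-\beta_i$ and each other $\beta_j$ by $\beta_j+m_{ij}\beta_i$, where
\[
m_{ij}=\min\{m\ge0\mid Q(\beta_i)^m\tilde\chi(\beta_i,\beta_j)=1\text{ or }m=N_{\beta_i}-1\}.
\]
Reflections are involutive, preserve connectedness, and restrict to reflections of the subdiagrams containing $\beta_i$. The bases obtained from $\Pi_0$ by successive reflections will be called \emph{chambers}, and their elements \emph{roots}. Since $Q$ takes finitely many values, the chambers have only finitely many different diagrams. A root $\beta$ is \emph{Cartan} if $\tilde\chi(\beta,\nu)$ is a power of $Q(\beta)$ for all $\nu\in\ZZ^\theta$.

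We call $V$ \emph{regular} if its diagram is connected, $\theta\ge2$, and no root has label $1$. We call $V$ \emph{exceptional} if the diagram of some chamber has a subdiagram as in \eqref{eq:exc}. We need the following known facts.

\begin{enumerate}
\item[(F1)] Let $V$ be regular. For each chamber $\Pi$, every root is $\Pi$-positive or $\Pi$-negative, that is, it lies in $\pm\mathbb N_0\Pi$. Moreover, $\dim\nic(V)<\infty$ iff there are finitely many chambers \cite{Hec1}. For $\theta=2,3$ the diagrams of the chambers then form a row of Table~1, resp.\ Table~2, of \cite{Hec2}.

\item[(F2)] Fix $\Pi$ and $i$, and let $\Lambda=\nic(\kk x_i)$. Then $\nic_\Pi=K\#\Lambda$, where $K$ is the Nichols algebra in $\ydg{\Lambda\#H}$ of the span $K^1$ of the $(\ad x_i)^mx_j$, $j\neq i$ \cite[Proposition 8.6]{HS}. If $Q(\beta_i)\ne1$, such an element is non-zero iff $m\le m_{ij}$.

\item[(F3)] Let $Q(\beta_i)\neq1$, let $\Pi'$ be the reflection of $\Pi$ at $\beta_i$, and let $\Lambda'=\nic(\kk x_i')$ with $x_i'$ of degree $-\beta_i$. There is a braided monoidal equivalence
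\[
\Omega:\ydg{\Lambda\#H}\to\ydg{\Lambda'\#H}
\]
which does not change the underlying object of $\ydg H$, and $\Omega(K)\#\Lambda'\simeq\nic_{\Pi'}$ \cite[Theorems 7.1 and 8.9]{HS}.
\end{enumerate}
Roots are primitive vectors. Hence, by (F1), the reflection at $\beta_i$ changes the sign of the roots $\pm\beta_i$ only. When $\Pi$ and $i$ are fixed, the \emph{height} is the linear form given by $\hgt\beta_i=0$ and $\hgt\beta_j=1$ for $j\ne i$. It is the same for $\Pi$ and $\Pi'$.

\subsection{Needed lemmas}

\begin{lem}\label{lem:retract}
Let $V$ be a Yetter-Drinfeld module over a finite group $G$, let $L$ be a subgroup, and let $U\subseteq V$ be a graded $L$-submodule with support in $L$. If $\nic(V)$ is finitely presented, then so is $\nic(U)$. In particular, finite presentation passes to subdiagrams.
\end{lem}
\begin{proof}
By averaging, $U$ has a graded $L$-stable complement $U'$. Then $c(U'\otimes V)\subseteq V\otimes U'$ and $c(U\otimes U')\subseteq U'\otimes U$. Hence the projection $V\to U$ is a map of braided vector spaces, and it induces a left inverse of the algebra map $\nic(U)\to\nic(V)$. Thus $R(\nic(U))$ is a direct summand of $R(\nic(V))$.
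\end{proof}

\begin{lem}\label{lem:refl}
With the notation of \emph{(F2)}, the part of $R(\nic_\Pi)$ of height $\ge2$ is $R(K)/x_iR(K)$. In the situation of \emph{(F3)}, with $N=N_{\beta_i}$, we also have:
\begin{enumerate}
\item $\nic_\Pi$ is finitely presented iff $\nic_{\Pi'}$ is.
\item If $\nic_\Pi$ has a minimal relation of degree $\gamma$ and $\hgt\gamma\ge2$, then $\nic_{\Pi'}$ has one of degree $\gamma+t\beta_i$ for some $0\le t\le N-1$.
\end{enumerate}
\end{lem}
\begin{proof}
There is a graded spectral sequence \cite[XVI.6]{CE}
\[
E^2_{ab}=\Tor_a^\Lambda(\kk,\Tor_b^K(\kk,\kk))\Longrightarrow\Tor^{\nic_\Pi}_{a+b}(\kk,\kk).
\]
Its rows $b=0$ and $b=1$ lie in heights $0$ and $1$, since $K$ is generated by $K^1$. This gives the first claim. If $Q(\beta_i)\ne1$, then $E^2_{20}$ and $E^2_{11}$ are finite dimensional and $x_i^N=0$. Hence $\nic_\Pi$ is finitely presented iff $\dim R(K)<\infty$.

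The functor $\Omega$ takes the bar complex of $K$ to that of $\Omega(K)$, so $R(\Omega(K))\simeq R(K)$ as graded spaces. The same argument applied to $\Omega(K)\#\Lambda'$ now proves (1). If (2) fails, then $R(K)_{\gamma+t\beta_i}=x_i'R(K)_{\gamma+(t+1)\beta_i}$ for $0\le t<N$. Thus $R(K)_\gamma\subseteq(x_i')^NR(K)=0$, a contradiction.
\end{proof}

\section{Nichols algebras over abelian groups}\label{se:ab}

In this section $V$ is of diagonal type. We prove the following.

\begin{thm}\label{th:diag}
Assume that the diagram of $V$ is connected with $\theta\ge2$, and that $\nic(V)$ is finitely presented. If $V$ has a Cartan root, or if $V$ is not exceptional, then $\dim\nic(V)<\infty$.
\end{thm}

\subsection{The case of a label $1$}

\begin{prop}\label{pr:one}
If some vertex with label $1$ is not isolated, then $\nic(V)$ is not finitely presented.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:retract} and a twist, we may assume that $\theta=2$, $\mbq_{11}=\mbq_{12}=1$, $\mbq_{21}=e\neq1$ and $\mbq_{22}=\xi$. We use (F2) with $\Lambda=\kk[x_1]$, and we put $z_a=(\ad x_1)^ax_2$. By induction, the component of $\Delta(z_a)$ in $\Lambda\otimes K^1$ is $\sum_j\binom aj(1-e)^jx_1^j\otimes z_{a-j}$. Hence the $z_a$, $a\ge0$, form a basis of $K^1$, and the braiding of $K^1$ is
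\[
c(z_a\otimes z_b)=\xi e^b\sum_j\binom aj(1-e)^jz_{b+j}\otimes z_{a-j}.
\]
Identify $z_{a_1}\otimes\dots\otimes z_{a_n}$ with $X_1^{a_1}\cdots X_n^{a_n}$. The braid generator $c_i$ then acts on $P=\kk[X_1,\dots,X_n]$ as $\xi b_i$, where $b_i$ is the algebra automorphism
\[
X_i\mapsto(1-e)X_i+X_{i+1},\qquad X_{i+1}\mapsto eX_i,\qquad X_j\mapsto X_j\quad(j\ne i,i+1).
\]
On linear forms this is the Burau representation. Let $P_d$ be the space of polynomials of degree at most $d$. Fix $n\ge3$ with $\xi^{n-1}=e^{n-1}=1$, and let $r$ be the order of $e$.

Suppose that $\nic(V)$ is finitely presented. By Lemma~\ref{lem:refl}, $R(K)$ is a finitely generated $\kk[x_1]$-module. So $K$ has $O(d)$ minimal relations of polynomial degree at most $d$. Each of them occupies at least two tensor factors, whence
\begin{equation}\label{eq:few}
\dim(P_d\cap\ker S_n)=O(d^{n-1}).
\end{equation}

We now bound this kernel from below. Let
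\begin{align*}
D&=c_{n-1}\cdots c_1, & T'&=1+c_{n-1}+c_{n-1}c_{n-2}+\dots+c_{n-1}\cdots c_2,\\
E&=c_{n-1}D, & T&=T'+D.
\end{align*}
Then $S_n=S_{n-1}T$. Since $c_jD=Dc_{j+1}$ for $j\le n-2$, we have $(T-1)D=ET'$. This gives the identity $T(1-D)=(1-E)T'$ of \cite{DKKT}, which is also the basis of \cite{Fan,HZ}. Therefore, on $P_d$,
\begin{equation}\label{eq:many}
\dim\ker S_n\ge\dim\ker T\ge\dim\ker(1-E)-\dim\ker(1-D).
\end{equation}

By the choice of $n$, both $D$ and $E_0=\xi^{-1}E$ are algebra automorphisms. They fix $s=X_1+\dots+X_n$. We have $DX_j=eX_{j-1}$ for $j\ge2$. Hence the eigenvalues of $D$ on linear forms are $1$ and the $e\zeta$ with $\zeta^n=1\ne\zeta$. They are distinct and generate a group of order $nr$. Next, $E_0X_j=eX_{j-1}$ for $2\le j\le n-1$, and $E_0X_1=e^2X_{n-1}+(1-e)s$. Hence the eigenvalues of $E_0$ on linear forms are $1$ and the $(n-1)$-th roots of $e^n=e$. They are distinct and generate a group of order $(n-1)r$, which contains $\xi^{-1}$.

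In each case, the exponents of the monomials in an eigenbasis which have a given eigenvalue form a coset of a sublattice of $\ZZ^n$, of index $nr$ and $(n-1)r$ respectively. So the right hand side of \eqref{eq:many} is asymptotic to
\[
\Big(\frac1{(n-1)r}-\frac1{nr}\Big)\frac{d^n}{n!}.
\]
This contradicts \eqref{eq:few}.
\end{proof}

By Proposition~\ref{pr:one} and Lemma~\ref{lem:refl}~(1), any $V$ as in Theorem~\ref{th:diag} is regular. \emph{We assume for the rest of the section that $V$ is regular.}

\subsection{The case with Cartan roots}

Powers of Cartan root vectors are known to be central in suitable covers of $\nic(V)$ for finite root systems \cite{Ang2} and for quantum affine algebras \cite{BK}. We adapt this idea to one root at a time.

\begin{lem}\label{lem:cover}
If $\beta$ is a $\Pi_0$-positive Cartan root, then $\nic(V)$ has a minimal relation of degree $\gamma=N_\beta\beta$.
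\end{lem}
\begin{proof}
By a \emph{cover} of $\nic_\Pi$ we mean a Hopf algebra $A$ in $\ydg H$, generated by primitive elements $x_j$ of degree $\beta_j$, such that the kernel of $A\to\nic_\Pi$ is generated by one element $w\ne0$ of degree $\gamma$ satisfying
\begin{equation}\label{eq:central}
aw=\chi(\deg a,\gamma)\,wa\qquad\text{for all homogeneous }a\in A.
\end{equation}
A cover satisfies all the relations of $\nic_\Pi$ of degree lower than $\gamma$. Thus it suffices to find a cover of $\nic_{\Pi_0}$.

Suppose first that $\beta=\beta_i\in\Pi$, and let $N=N_\beta$. The tensor algebra is $T(\widehat U)\#\kk[x_i]$, where $\widehat U$ has basis $(\ad x_i)^mx_j$, with $m\ge0$ and $j\ne i$. As $\beta$ is Cartan, the elements $(\ad x_i)^{m_{ij}+1}x_j$ are primitive \cite[Lemma A.1]{AS1}. Hence the basis elements with $m>m_{ij}$ span a Yetter-Drinfeld submodule of $\widehat U$ over $\kk[x_i]\#H$. Let $U$ be the quotient and $A=\nic(U)\#\kk[x_i]$. The surjection $A\to\nic_\Pi$ restricts to an isomorphism of braided vector spaces $U\to K^1$, and therefore to an isomorphism $\nic(U)\to K$. So its kernel is generated by $w=x_i^N$. This element is primitive, $(\ad w)x_j=0$ since $m_{ij}<N$, and $\tilde\chi(\gamma,\cdot)=1$. Thus \eqref{eq:central} holds.

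Next let $A$ be a cover of any $\nic_\Pi$, and let $i$ be such that $\hgt\gamma\ge2$. We claim that $\nic_{\Pi'}$ has a cover, where $\Pi'$ is the reflection at $\beta_i$. The algebras $A$ and $\nic_\Pi$ agree in heights $\le1$. Hence $A=K_A\#\Lambda$, where $K_A$ is a Hopf algebra in $\ydg{\Lambda\#H}$ generated by $K^1$. The element $w$ is primitive, being of lowest degree in a coideal, so $w\in K_A$. By \eqref{eq:central}, $\kk w$ is a subobject of $K_A$, the multiplication $\mu$ satisfies $\mu c=\mu$ on $K_A\otimes\kk w$, and $K=K_A/wK_A$. All these properties are preserved by $\Omega$.

Let $A'=\Omega(K_A)\#\Lambda'$. For degree reasons, $\Lambda'$ acts and coacts trivially on $\kk w$. Hence \eqref{eq:central} holds in $A'$, and $A'/(w)\simeq\nic_{\Pi'}$ by (F3). Finally, $A'$ is generated by its part of height $\le1$, where it agrees with $\nic_{\Pi'}$. This proves the claim.

Take a sequence of reflections from $\Pi_0$ to a chamber containing $-\beta$, and stop just before $\beta$ first becomes negative. The last chamber contains $\beta$, so it has a cover. None of the previous reflections is at $\pm\beta$, so $\hgt\gamma\ge N_\beta\ge2$ for each of them. By the claim, the cover can be carried back to $\Pi_0$.
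\end{proof}

The last step of the next proof is analogous to a result on Coxeter groups in \cite{Deo}.

\begin{lem}\label{lem:cartan}
If the set of Cartan roots is finite and not empty, then there are finitely many chambers.
\end{lem}
\begin{proof}
Let $\Gamma$ be the group of automorphisms of $\ZZ^\theta$ which preserve $Q$ and take some chamber to a chamber. They commute with reflections, so $\Gamma$ permutes the chambers, the roots and the Cartan roots. Two chambers with the same numbered diagram lie in the same orbit. Hence $\Gamma$ has finitely many orbits on chambers.

Let $\alpha$ be a Cartan root and $\Pi$ a chamber containing it. The reflection of $\Pi$ at $\alpha$ is given by a linear map $s(\nu)=\nu-\alpha^\vee(\nu)\alpha$ with $\tilde\chi(\alpha,\nu)=Q(\alpha)^{\alpha^\vee(\nu)}$. It follows that $s\in\Gamma$. This map does not depend on $\Pi$. Indeed, if another chamber gives $s'$, then $ss'(\nu)=\nu+f(\nu)\alpha$ with $f(\alpha)=0$. Then $\beta+nf(\beta)\alpha$ is a root for all $\beta\in\Pi$ and $n\in\ZZ$, and (F1) forces $f=0$. Thus the stabilizer $\Gamma_\alpha$ commutes with $s$. It has finite index by hypothesis, so it has finitely many orbits on chambers.

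For any chamber $\Pi$, let $I(\Pi)$ be the set of $\Pi$-positive roots $\gamma$ such that $s\gamma$ is $\Pi$-negative. It is finite, since $\Pi$ and $s\Pi$ are joined by finitely many reflections. Its size is constant on $\Gamma_\alpha$-orbits, hence bounded. Among the chambers for which $\alpha$ is positive, choose $\Pi$ with $\#I(\Pi)$ maximal. Note that $\alpha^\vee>0$ on $I(\Pi)$.

Suppose that $\alpha^\vee(\beta)<0$ for some $\beta\in\Pi$, and let $\Pi'$ be the reflection at $\beta$. Then $\alpha$ is $\Pi'$-positive. For $\gamma\in I(\Pi)$, the sign of $\alpha^\vee$ shows that $\gamma\ne\beta$ and $s\gamma\ne-\beta$, so $\gamma\in I(\Pi')$. Moreover $-\beta\in I(\Pi')\setminus I(\Pi)$, against the choice of $\Pi$. Hence $\alpha^\vee\ge0$ on $\Pi$. Every $\Pi$-positive root with $\alpha^\vee(\gamma)\neq0$ then lies in $I(\Pi)$, because $\alpha^\vee(s\gamma)<0$. So the set $S$ of roots on which $\alpha^\vee$ does not vanish is finite.

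We claim that $S$ spans $\QQ^\theta$. Let $\Pi$ be any chamber and $\beta\in\Pi$. We show that $\beta\in\QQ S$ by induction on the distance $l$ from $\beta$ to the non-empty set $\Pi\cap S$ in the diagram of $\Pi$. Let $l\ge1$, and take a shortest path $\gamma_0,\dots,\gamma_l=\beta$ with $\gamma_0\in S$. The reflection at $\gamma_0$ replaces $\gamma_1$ by $\gamma_1'=\gamma_1+m\gamma_0$ with $m>0$, and $\gamma_1'\in S$. This settles the case $l=1$. If $l\ge2$, the reflection fixes $\gamma_2,\dots,\gamma_l$, and $\gamma_1'$ is joined to $\gamma_2$, so the induction applies.

As $\Gamma_\alpha$ permutes the finite spanning set $S$, it is finite. The lemma follows.
\end{proof}

By these two lemmas and (F1), Theorem~\ref{th:diag} holds whenever $V$ has a Cartan root.

\subsection{The case $\theta=2$ without Cartan roots}

We assume here that $\theta=2$, $\dim\nic(V)=\infty$, there are no Cartan roots, and $V$ is not exceptional. Up to the order of their elements, the chambers are $\{-\beta_k,\beta_{k+1}\}$ for $k\in\ZZ$, where
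\[
\beta_{k-1}+\beta_{k+1}=(N_k-1)\beta_k,\qquad N_k=N_{\beta_k}.
\]
We write roots of unity additively, as elements of $\QQ/\ZZ$. Let $p_k$ be the label of $\beta_k$, and let $e_k$ be the label of the edge of $\{-\beta_k,\beta_{k+1}\}$. Then
\begin{equation}\label{eq:rec}
e_{k-1}+e_k=2p_k,\qquad p_{k+1}=p_{k-1}+p_k+(N_k-1)e_{k-1},
\end{equation}
and the same holds with the sequence read backwards. Let $C$ be the group generated by the labels of the two vertices and the edge of a chamber. It does not depend on the chamber. Since there are no Cartan roots, $N_ke_k\ne0\neq N_ke_{k-1}$ and no $p_k$ generates $C$.

\begin{lem}\label{lem:arith}
The following hold for consecutive terms of the sequence $(N_k)$, read in either direction.
\begin{enumerate}
\item The patterns $(2,2)$, $(5,2,5)$ and $(3,3,3)$ do not occur.
\item In $(N'',3,2,N')$ we have $N'\ge8$, $6\nmid N'$, $N''\ge10$ and $\max(N',N'')\ge12$.
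\item In $(N'',4,2,N')$ we have $N'\ge5$, $N''\ge6$ and $\max(N',N'')\ge9$.
\item In $(2,N,2,N')$ we have $N\ge7$ and $N'\ne3$.
\end{enumerate}
\end{lem}
\begin{proof}
If $N_{k-1}=N_k=N_{k+1}=3$, then $e_{k-1}=\frac12+p_{k-1}+p_k-p_{k+1}$ by \eqref{eq:rec}, and $(p_k)$ has period $3$. Hence two consecutive labels are equal, and their chamber has one of the first two diagrams in \eqref{eq:exc}. This is excluded.

Consider now a pattern $(N'',N,2,N')$, with labels $a'',a,\frac12,a'$. By \eqref{eq:rec}, the two edges at the label $\frac12$ are $\pm(a'-a+\frac12)$. Thus $C=\langle\frac12,a,a'\rangle$, $a\neq a'$, and
\begin{equation}\label{eq:two}
N'(a+\tfrac12)\ne0,\qquad a''=2a-a'+N(a'+\tfrac12).
\end{equation}
Likewise, the label following $a'$ is $b=2a'-a+N'(a+\frac12)$. By \eqref{eq:two}, $N\ne2$. If $N=N'=5$, then $a''=b=\frac12$, as neither generates $C$. This gives $a=4a$, which is false. So (1) holds.

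Let $N=3$. Then $6\nmid N'$. For $N'=3$ and $N'=4$ we get rows 7 and 8 of \cite[Table 1]{Hec2}, which are finite dimensional. So $N'\ge5$. We have $a''=2(a+a')+\frac12$. If $N'=4n$, then $n\ge2$ and $3\nmid n$, and $N''$ is $3n$ for $n$ odd and $6n$ for $n$ even. If $4\nmid N'$, then $a''$ generates $C$ unless the $3$-primary part of $a'$ is $-a$. In that case $N'=3n$ and $N''=2n$, with $n\ge5$ prime to $6$. This proves (2).

Let $N=4$. Then $4\nmid N'$, and $N'\ne3$ by (2). If $N'$ is even, then $b=2a'-a+\frac12$ generates $C$. So $N'$ is odd and at least $5$. Since $a''=3a'+\frac12$ has order $2N'/\gcd(3,N')$, we get (3).

Finally let $N''=2$. Then $N\ge5$ by (1)--(3). If $N=5$, then $2a=-4a'$, so $C=\langle\frac12,a'\rangle$ and $20a'=0$. As $a'$ does not generate $C$, we get $N'=5$, against (1). If $N=6$, then $2a+\frac12=-5a'$, and $a'$ generates $C$. So $N\ge7$. If $N'=3$, then \eqref{eq:two} gives $12a=0$, while $N\ge8$ and $6\nmid N$ by (2). This proves (4).
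\end{proof}

\begin{prop}\label{pr:two}
Under the assumptions of this subsection, $\nic(V)$ is not finitely presented.
\end{prop}
\begin{proof}
Shift the indices so that $M=N_0$ is the largest $N_k$. By Lemma~\ref{lem:arith}, $M\ge4$. The chamber $\{-\beta_0,\beta_1\}$ has a minimal relation of degree $-M\beta_0$, the $M$-th power of a generator. We follow it through the reflections at $\beta_1,\beta_2,\dots$ by Lemma~\ref{lem:refl}~(2). In the chamber $\{-\beta_k,\beta_{k+1}\}$ we get a minimal relation of degree $-u_{k+1}\beta_k+u_k\beta_{k+1}$, where $u_0=0$, $u_1=M$ and
\begin{equation}\label{eq:u}
u_{k-1}+u_{k+1}=(N_k-1)u_k-t_k,\qquad 0\le t_k\le N_k-1.
\end{equation}
The $k$-th step requires $u_k\ge2$. We shall prove that \emph{every} sequence with these initial values which satisfies \eqref{eq:u} is unbounded and has $u_k\ge2$ for $k\ge1$. As the chambers have finitely many diagrams, the proposition will follow from Lemma~\ref{lem:refl}~(1).

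Delete the indices with $N_k=2$, and those with $N_k=3$ which are adjacent to them. By Lemma~\ref{lem:arith}, the deleted indices form blocks $(2)$, $(3,2)$ or $(2,3)$, separated by remaining indices. For a remaining index $j$, let $j^\pm$ be its remaining neighbours and put $u=u_j$. Solving \eqref{eq:u} inside a block, we find that
\begin{equation}\label{eq:loss}
u_{j\pm1}-u_{j^\pm}\ \le\ 0,\quad u+1,\quad u+3,\quad 2u+4,
\end{equation}
according as the block on that side, read away from $j$, is empty, $(2)$, $(3,2)$ or $(2,3)$. We also find that the terms in a block are at least as large as the two terms bounding it, provided these are non-negative. So it suffices to deal with the remaining indices.

For $j>0$ let $d_j=u_j-u_{j^-}$. By \eqref{eq:u}, $d_{j^+}-d_j$ is at least $(N_j-1)(u-1)-2u$ minus the two bounds in \eqref{eq:loss}. By Lemma~\ref{lem:arith}, for $u\ge1$ the possibilities are the following.
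\begin{center}
\begin{tabular}{|l|c|c|}\hline
Blocks next to $j$ & $N_j$ & $d_{j^+}-d_j$ is at least\\ \hline
none & $3$ & $-2$\\
$(2)$ on one side, none on the other & $4$ & $-4$\\ \hline
none & $\ge4$ & $u-3$\\
$(2)$ on one side, none on the other & $\ge5$ & $u-5$\\
$(2)$ on both sides & $\ge7$ & $2u-8$\\
$(2,3)$ on one side, none on the other & $\ge8$ & $3u-11$\\
$(3,2)$ on some side & $\ge10$ & $4u-16$\\ \hline
\end{tabular}
\end{center}
Call $j$ \emph{weak} in the first two cases and \emph{strong} otherwise. If $j$ is strong and $u\ge5$, then $d_{j^+}\ge d_j+u-5$. By Lemma~\ref{lem:arith}~(1) and (3), a run of consecutive weak indices has orders $(3)$, $(3,3)$ or $(4)$.

Call $j$ \emph{good} if $u_j\ge5$ and $d_j\ge5$, and moreover $u_j\ge8$ in case there is some weak index of order $4$. If $j$ is good and strong, then $j^+$ is good. Let $j$ be good and weak, and let $i$ be the next strong index. Then $(u_i,d_i)$ is at least $(8,3)$, $(9,1)$ or $(9,1)$ for the three kinds of runs, so $i^+$ is good. Hence, from a good index on, the remaining terms increase strictly.

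We have to find a good index. By \eqref{eq:loss}, $u_{0^+}=d_{0^+}$ is at least $M$, $M-1$, $M-3$ or $M-4$, according to the block following $0$. By Lemma~\ref{lem:arith}, $M\ge6$ if there is any block, $M\ge9$ if there is a weak index of order $4$, and $M\ge12$ if there is a block of length two. So $0^+$ is good if $M\ge5$.

Let $M=4$, so that there are no blocks. The pattern $(3,3,4)$ cannot occur, since by \eqref{eq:rec} the next label would have order divisible by $8$. Hence either $N_1=4$ and $u_2\ge9$, or else $N_1=3$, $N_2=4$, $u_2\ge6$ and $u_3\ge3u_2-7\ge u_2+5$. Thus $2$ or $3$ is good.
\end{proof}

This proves Theorem~\ref{th:diag} for $\theta=2$.

\subsection{The case $\theta\ge3$ without Cartan roots}

\begin{proof}[End of proof of Theorem~\ref{th:diag}]
Assume that $\theta\ge3$, $\nic(V)$ is finitely presented, there are no Cartan roots, and $V$ is not exceptional. We shall reach a contradiction. Tables 1 and 2 are those of \cite{Hec2}.

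By Lemmas~\ref{lem:retract} and \ref{lem:refl} and the case $\theta=2$, every edge of every chamber is in Table~1. Every vertex fails to be Cartan in some subdiagram with two vertices, so by inspection its label has order at most $5$. As this holds in all chambers, only rows 2, 3, 4, 7, 8 and 11 can occur. In rows 2, 3, 4 and 11, every vertex with label $\neq-1$ is Cartan. Hence every vertex with label $\ne-1$ lies on an edge from row 7 or row 8, and all vertices have labels of order $2$, $3$ or $4$. Such an edge does occur. Otherwise all roots would have label $-1$, all edges would be in row 2, and all roots would be Cartan.

Suppose that the theorem is known for three vertices, and let $\theta\ge4$. Extend an edge from row 7 or 8 to a connected subdiagram with three vertices. This subdiagram is in Table~2, and it has a non-Cartan vertex with label $\neq-1$. There is no such vertex in rows 1--11, while each of rows 12--18 has a vertex with label of order $6$ or $9$. This is a contradiction. So we may assume $\theta=3$.

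We write all labels as exponents modulo $12$ of a primitive $12$-th root of unity, and we are free to multiply them by a unit. A missing edge has label $0$. Up to a global sign, Table~1 allows only the following edges.
\begin{center}
\begin{tabular}{|c|c||c|c|}\hline
Vertices & Edges & Vertices & Edges\\ \hline
$6,6$ & $3,4,6,8,9$ & $4,4$ & $8$\\
$4,6$ & $5,8,10,11$ & $4,8$ & $3,4,8,9$\\
$3,6$ & $6,7,9,11$ & $3,3$ & $9$\\
 & & $3,9$ & $3,9$\\ \hline
\end{tabular}
\end{center}
Let $p_i$ denote the labels of the vertices and $e_{ij}$ those of the edges. The reflection at $i$ acts by
\begin{gather*}
p_j\mapsto p_j+m_{ij}e_{ij}+m_{ij}^2p_i,\qquad e_{ij}\mapsto-e_{ij}-2m_{ij}p_i,\\
e_{jl}\mapsto e_{jl}+m_{il}e_{ij}+m_{ij}e_{il}+2m_{ij}m_{il}p_i.
\end{gather*}
We put $f=e_{13}$ and $g=e_{23}$, so that $(f,g)\ne(0,0)$.

\smallskip
\emph{Row 8 occurs.} We may assume that $p_1=4$, $p_2=8$ and $e_{12}=3$. Then $p_3\in\{4,6,8\}$. Multiplying by $5$ and exchanging the vertices $1$ and $2$ takes $(p_3,f,g)$ to $(5p_3,5g,5f)$. So we may assume $p_3\ne8$.

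If $p_3=4$, then $f\in\{0,8\}$, and $g\in\{3,9\}$ because vertex $3$ is not Cartan. The reflection at $1$ keeps $p_3$ and $f$, and gives $p_2=6$ and $e_{23}\in\{3,9,2,8\}$. Only $8$ is allowed, and then vertex $3$ is Cartan.

If $p_3=6$, then $f\in\{0,5,8,10,11\}$ and $g\in\{0,1,2,4,7\}$. Up to the symmetry above there are $14$ cases. In each of them the indicated reflections, applied from left to right, produce a forbidden triple (vertex, edge, vertex).
\begin{center}
\begin{tabular}{|c|c|c||c|c|c|}\hline
$(f,g)$ & Reflections & Triple & $(f,g)$ & Reflections & Triple\\ \hline
$(8,0)$ & $1$ & $(6,11,6)$ & $(8,1)$ & $1,3$ & $(6,5,6)$\\
$(8,2)$ & $1$ & $(6,1,6)$ & $(8,4)$ & $1,3$ & $(6,4,3)$\\
$(10,0)$ & $1$ & $(6,10,6)$ & $(8,7)$ & $1,3$ & $(6,7,6)$\\
$(10,1)$ & $1$ & $(6,11,6)$ & $(10,2)$ & $1,3$ & $(8,5,6)$\\
$(10,7)$ & $1$ & $(6,5,6)$ & $(11,7)$ & $3$ & $(9,9,9)$\\
$(5,0)$ & $2$ & $(6,5,6)$ & $(5,1)$ & $3,1$ & $(3,3,6)$\\
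$(11,0)$ & $2$ & $(6,11,6)$ & $(5,7)$ & $3,2$ & $(3,3,6)$\\ \hline
\end{tabular}
\end{center}

\smallskip
\emph{Row 8 does not occur.} Then no root has a label of order $4$, and all exponents are even. We may assume that $p_1=4$, $p_2=6$ and $e_{12}=10$.

Let $p_3\in\{4,8\}$. Then $f\in\{0,4,8\}$, and $g=p_3+6$ because vertex $3$ is not Cartan. Up to sign, the vertices $1$ and $3$ now play the same role. If $f\ne0$, then $f$ is $-p_1$ or $-p_3$, so we may assume $f=8$. The reflection at $1$ then gives the forbidden triple $(6,p_3,p_3)$. Hence $f=0$. The reflection at $2$ gives, up to sign, a chamber of the same kind with $e_{13}=p_3+4$, which must vanish too. So $p_3=8$, and we have the third diagram in \eqref{eq:exc}. This is excluded.

Let $p_3=6$. If $g=0$, the reflection at $2$ gives the forbidden triple $(8,f,6)$ with $f\in\{8,10\}$. Hence $g\in\{4,6,8\}$. If $f=8$, the reflection at $1$ only changes $g$ into $g+6$, which is not in this set. If $g\in\{4,8\}$, then after the reflection at $2$ we have $p_1=8$, $p_3=g$ and $e_{23}=-g$. This forces $e_{13}\in\{0,4,8\}$, so vertex $3$ is Cartan. Therefore $g=6$, and $f=10$ because vertex $3$ is not Cartan.

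Every reflection takes this last triangle to itself or to its negative. So in all chambers $m_{12}=m_{13}=2$, the other $m_{ij}$ are $1$, and the vertices have labels of orders $3,2,2$. Suppose that a chamber has a minimal relation whose degree has coordinates $(a,b,c)$, with $b\le c<a$ and $a\ge3$. Reflect at $2$, $3$ and $1$ in turn. By Lemma~\ref{lem:refl}~(2), we get a minimal relation with coordinates $(a',b',c')$, where
\[
b'\ge a+c-b-1\ge a-1,\qquad c'\ge a+b'-c-1\ge b',\qquad a'\ge2b'+2c'-a-2.
\]
The three heights involved are $a+c$, $a+b'$ and $b'+c'$, all at least $2$. We obtain $a'-c'\ge2a-5>0$ and $a'\ge3a-6$, so the step can be repeated. Starting with the relation $x_1^3$, of coordinates $(3,0,0)$, the first step gives $a'\ge7$. Hence the degrees are unbounded, which contradicts Lemma~\ref{lem:refl}~(1).
\end{proof}

\section{Nichols algebras over non-abelian groups}\label{se:nonab}

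By Lemma~\ref{lem:retract} and Theorem~\ref{th:diag}, we can now argue as in \cite{FGV}, with finite presentation in place of finite dimension. Finite dimensional Nichols algebras over nilpotent groups of odd order were described in \cite{And2}. For groups with a commutator subgroup of order $2$, twists like the one below appear in \cite{Len}.

\begin{prop}\label{pr:nil}
Let $V$ be a Yetter-Drinfeld module over any finite group. Assume that two elements of its support generate a non-abelian nilpotent group of odd order. Then $\nic(V)$ is not finitely presented, and its Gelfand-Kirillov dimension is infinite.
\end{prop}
\begin{proof}
Choose such elements $g,h$ with $L=\langle g,h\rangle$ of least order. The $L$-conjugates of $g$ lie in a maximal subgroup of $L$, as these subgroups are normal. Hence they commute, by minimality. The same holds for $h$. Therefore $\epsilon=hgh^{-1}g^{-1}$ is central in $L$. Its order $m$ is odd and at least $3$.

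Let $x\in V_g$ be a common eigenvector of $g,\epsilon,h^m$, and let $y\in V_h$ be one of $h,\epsilon,g^m$. Let $U_1$ be the span of the $h^ix$ and $U_2$ the span of the $g^iy$, for $0\le i<m$. These vectors have the distinct degrees $\epsilon^ig$ and $\epsilon^{-i}h$. Both spaces are $L$-stable, and $\epsilon$ acts on $U_j$ by a scalar $\lambda_j$ in the group $\mu_m$ of $m$-th roots of unity. By Lemma~\ref{lem:retract}, we may replace $V$ by $U=U_1\oplus U_2$.

We regard $U$ as a Yetter-Drinfeld module over
\[
\widetilde L=\langle g,h,\epsilon\mid\epsilon\text{ central},\ \epsilon^m=1,\ hgh^{-1}=\epsilon g\rangle.
\]
This group has the central extension $((\mu_m\times\langle\epsilon\rangle)\rtimes\langle g\rangle)\rtimes\langle h\rangle$ by $\mu_m$, defined by
\[
g\epsilon g^{-1}=\lambda_1\epsilon,\qquad h\epsilon h^{-1}=\lambda_2\epsilon,\qquad hgh^{-1}=\epsilon g.
\]
Let $\sigma$ be a normalized $2$-cocycle of this extension. Then $\sigma(\epsilon,t)\sigma(t,\epsilon)^{-1}=\lambda_j^{-1}$ for $t$ in the support of $U_j$. By \eqref{eq:twist}, $\epsilon$ acts trivially on $U^\sigma$. So $g$ and $h$ act on $U^\sigma$ by commuting operators of finite order, and $U^\sigma$ is of diagonal type.

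On $U_1^\sigma$, the element $g$ acts by a scalar $\xi$, its eigenvalue on $x$, which has odd order. The element $h$ permutes $m$ lines cyclically, so it has an eigenbasis $v_1,\dots,v_m$ with distinct eigenvalues. Hence any given vertex of $U_2^\sigma$ is joined to all but at most one of the $v_i$. If $\xi=1$, then $\nic(U^\sigma)$ is not finitely presented by Proposition~\ref{pr:one}. If $\xi\neq1$, then $v_1,v_2,v_3$ form a triangle with vertices $\xi$ and edges $\xi^2\ne1$. As $\xi\neq-1$, its Nichols algebra is infinite dimensional by \cite[Lemma 2.3]{FGV}. Its vertices are Cartan, so by Theorem~\ref{th:diag} and Lemma~\ref{lem:retract}, $\nic(U^\sigma)$ is again not finitely presented.

A connected graded Noetherian algebra is finitely presented, since $\kk$ has a resolution by finitely generated free modules. So $\nic(U^\sigma)$ is not Noetherian, and by \cite[\S5.1]{AHV} its Gelfand-Kirillov dimension is infinite. By \S\ref{ss:yd}, both conclusions pass to $\nic(U)$.
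\end{proof}

\begin{proof}[Proof of the theorem in the Introduction]
If (1) or (3) holds, then the support of $V$ generates an abelian group, by Proposition~\ref{pr:nil}. Hence $V$ is of diagonal type, and the orders of the $\mbq_{ij}$ divide $|G|$. The labels of each diagram in \eqref{eq:exc} generate a group of order $6$, so no component of $V$ is exceptional. Thus (1) implies (4), by Lemma~\ref{lem:retract} and Theorem~\ref{th:diag}, and (3) implies (2) by \cite[\S5.1]{AHV}. Next, (4) implies (3) because $\nic(V)$ is the braided tensor product of the Nichols algebras of the components. We saw above that (2) implies (1).
\end{proof}

\begin{cor}
Let $n\ge3$, let $q$ be odd, and let $V$ be a Yetter-Drinfeld module over $\mathbf{GL}(n,\mathbb F_q)$ whose support contains a unipotent element $u\ne1$. Then $\nic(V)$ is not finitely presented.
\end{cor}
\begin{proof}
The upper unitriangular matrices form a nilpotent group of odd order. Two of them, $a$ and $b$, do not commute if $(a_{12},a_{23})$ and $(b_{12},b_{23})$ are linearly independent. By Proposition~\ref{pr:nil}, it suffices to find two such conjugates of $u$.

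If $u$ has a Jordan block of size at least $3$, put it first and conjugate by $\operatorname{diag}(-1,1,\dots,1)$. This gives the pairs $(1,1)$ and $(-1,1)$. Otherwise, a Jordan form starting with a block of size $2$ gives $(1,0)$. If there is a block of size $1$, a Jordan form starting with blocks of sizes $1,2$ gives $(0,1)$. If there is none, we get $(0,1)$ by writing the first two blocks as $1+E_{14}+E_{23}$.
\end{proof}

\end{document}
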